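\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\FM}{\mathrm{FM}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Fourier--Mukai partners and automorphisms]{Fourier--Mukai partners of cubic fourfolds with automorphisms}
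\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the Fourier--Mukai partners of a very general cubic fourfold in each of the ten families with an automorphism of order $2$ or $3$. For the symplectic automorphism of order $3$ studied by B\"ohning, von Bothmer and Marquand, we show that the number of nontrivial partners is $297647$, and not $623$. We then prove Huybrechts' conjecture for the very general cubic fourfold invariant under an arbitrary finite group: it is birational to all of its Fourier--Mukai partners.
\end{abstract}

\maketitle

\section{Introduction}

To a smooth complex cubic fourfold $X\subset\bP^5$ one attaches its Kuznetsov component
\[
\Ku(X)=\langle\calO_X,\calO_X(1),\calO_X(2)\rangle^\perp\subset D^b(X).
\]
A smooth cubic fourfold $Y$ with $\Ku(Y)\simeq\Ku(X)$ is a \emph{Fourier--Mukai partner} of $X$. The isomorphism classes of partners, including $X$ itself, form a finite set $\FM(X)$ \cite{Huy17}. We are interested in the size of this set, and in the following prediction of Huybrechts.

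\begin{conjecture}[{\cite[Conjecture 2.5]{HuyUp}}]\label{conj}
Every $Y\in\FM(X)$ is birational to $X$.
\end{conjecture}

The conjecture holds for very general members of the Hassett divisors $\calC_{20}$ \cite{FL1} and $\calC_{44}$ \cite{BM}, and for a very general cubic with a non-syzygetic pair of cubic scrolls \cite{BFM,BBMGale}. Fan and Lai counted the partners of a very general special cubic \cite{FL2}. In higher rank there is an algorithm of B\"ohning, von Bothmer and Marquand \cite{BBM}, and a formula of Meinsma and Moschetti under additional hypotheses \cite{MM}.

The algorithm is applied in \cite{BBM} to two families with a symplectic automorphism. By \cite[Theorem 1.2]{BBM}, a very general cubic with a symplectic involution has $1120$ nontrivial partners, all birational to it. For the automorphism $\phi_3^6$ of order $3$, \cite[Theorem 1.3]{BBM} makes the same assertion with $623$ partners. These are two of the $156$ connected families of cubic fourfolds with a specified automorphism group \cite{FWZ}.

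In this paper we extend both the count and the birationality statement. There are three types of involution and seven types of automorphism of order $3$ \cite{GL}, which we label as in \cite{Mar,BGM,BG}. The symplectic ones are $\phi_2,\phi_3^3,\phi_3^4,\phi_3^6$. Let $r$ be the rank of the primitive algebraic lattice of $X$, and $d$ the absolute value of the determinant of its transcendental lattice.

\begin{theorem}\label{t:count}
For a very general cubic fourfold $X$ with an automorphism of order $2$ or $3$ of given type, the number of Fourier--Mukai partners is as follows.
\[
\begin{array}{c|ccc|ccccccc}
\text{type}&\phi_1&\phi_2&\phi_3&\phi_3^1&\phi_3^2&\phi_3^3&\phi_3^4&\phi_3^5&\phi_3^6&\phi_3^7\\ \hline
r&6&8&10&0&12&12&18&6&12&8\\
d&2^6&3\cdot2^8&2^{10}&3&3^5&3^5&3^4&3^6&3^7&3^7\\ \hline
|\FM(X)|&1&1121&960&1&1&1&1&126&297648&25272
\end{array}
\]
For an automorphism of order $5$, $7$ or $11$, the number exceeds $7\cdot10^5$, $3\cdot10^6$ or $2.9\cdot10^5$, respectively.
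\end{theorem}

The rows $r$ and $d$ are taken from \cite{Mar,BGM,BG}. The entry $1121$ is due to \cite{BBM}, and the entries for $\phi_1$ and $\phi_3^1$ are implicit in \cite{Laz18} and \cite{Huy17}. The entry for $\phi_3^6$ corrects \cite[Theorem 1.3]{BBM}: there are $297297$ partners without automorphisms, rather than $273$. We locate the discrepancy in Remark~\ref{r:error}.

The birationality statement extends to all finite groups, symplectic or not.

\begin{theorem}\label{t:groups}
Let $G\subset\mathrm{PGL}_6(\bC)$ be any finite group, and let $X$ be a very general member of an irreducible component of the space of smooth $G$-invariant cubic fourfolds. Then every Fourier--Mukai partner of $X$ is birational to $X$.
\end{theorem}

This covers all $156$ families, including rigid cubics such as the Klein cubic. Many of these $X$ are known to be rational \cite{Mar,BGM,BG}. That alone does not settle the question for their partners, which need not have automorphisms, and the existence of an associated K3 surface is not sufficient for rationality \cite{OAI}. Other $X$, such as those of types $\phi_2$ and $\phi_3^5$, have no associated K3 surface \cite{Mar,BG}, and so are irrational by \cite{Gue}.

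Apart from two lattices, which we treat directly, Theorem~\ref{t:groups} reduces to a statement with no generality assumption.

\begin{theorem}\label{t:disc}
Conjecture~\ref{conj} holds for every smooth cubic fourfold with $d<2^{r+2}$.
\end{theorem}

The ratio $2^r/d$ is Laza's algebraicity index; he showed that $X$ has an associated K3 surface when it exceeds $1$ \cite{Laz18}. We do not obtain exact counts for the orders $5$, $7$ and $11$, and we make no claim about special members of the above families with $d\ge2^{r+2}$.

\subsection*{Outline}
Section~\ref{s:prelim} fixes notation and describes partners in terms of lattices. In Section~\ref{s:count} we prove Theorem~\ref{t:count}. In Section~\ref{s:reglue} we connect partners by birational maps for a short list of lattices. In Section~\ref{s:rational} we show that all other cubics with $d<2^{r+2}$ are rational, which gives Theorem~\ref{t:disc}. Theorem~\ref{t:groups} is deduced in Section~\ref{s:groups}.

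\section{Preliminaries}\label{s:prelim}

We collect facts on lattices in Section~\ref{ss:lat} and on cubic fourfolds in Section~\ref{ss:cubic}. Section~\ref{ss:fm} sets up the count, and Section~\ref{ss:aut} concerns very general cubics with a group action.

\subsection{Lattice theory}\label{ss:lat}
Our references are \cite{Nik,CS}. The \emph{norm} of a vector $x$ is $x^2$, a \emph{root} is a vector of norm $2$, and $D(L)=L^*/L$. By Milgram's formula, a nondegenerate finite quadratic form on $(\bZ/3)^a$ is determined by $a$ and its signature modulo $8$.

A positive definite lattice $L$ of rank $n$ has a nonzero vector of norm at most $\mu_n(\det L)^{1/n}$, where $\mu_n$ is Hermite's constant. One has $\mu_n^n=1,\frac43,2,4,8,\frac{64}3,64,256$ for $n=1,\dots,8$. Blichfeldt's bound $\mu_n\le\frac2\pi\Gamma(2+\frac n2)^{2/n}$ gives
\[
\mu_9<2.241,\qquad\mu_{10}<2.374,\qquad\mu_{11}<2.506,\qquad\mu_{12}<2.637 .
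\]

\begin{lemma}\label{l:prime}
Let $g$ be an isometry of a nondegenerate lattice $N$ with $g^p=1$, where $p$ is prime. Let $N^g$ be the invariant lattice and $N_g=(N^g)^\perp$. Then $N/(N^g\oplus N_g)\cong(\bZ/p)^a$ with $a\le\rank N^g$ and $(p-1)a\le\rank N_g$, and $\det N_g$ divides $p^a\det N$.
\end{lemma}

\begin{proof}
The quotient is killed by $p$ and fixed by $g$. It embeds in $D(N^g)$ and in $(1-g)^{-1}N_g/N_g$. Finally, $\det N^g\det N_g=p^{2a}\det N$.
\end{proof}

\subsection{Cubic fourfolds}\label{ss:cubic}
Let $H=H^4(X,\bZ)$, let $\eta\in H$ be the square of the hyperplane class, and let $\Lambda=\eta^\perp\cong U^2\oplus E_8^2\oplus A_2$. Write $A$ for the algebraic lattice, $K=A\cap\Lambda$ for its primitive part, and $T=T(X)=A^\perp$. Thus $r=\rank K\le20$ and $d=\det A$.

More generally, a \emph{pair} $(A,\eta)$ is a positive definite lattice $A$ with a vector $\eta$ of norm $3$ such that $K=\eta^\perp$ is even. The group $D(A)$ carries the quadratic form $q(x)=x^2-x\cdot\eta\bmod2\bZ$. Let $P$ be the orthogonal projection of $A$ to $K\otimes\bQ$. There are two possibilities.
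\begin{itemize}
\item \emph{Split case:} $A=\bZ\eta\oplus K$. Then $P=K$ and $D(A)=\langle\eta/3\rangle\oplus D(K)$, with $q(\eta/3)=\frac43$.
\item \emph{Non-split case:} $A=(\bZ\eta\oplus K)+\bZ(\eta/3+\gamma)$, where $\gamma\in D(K)$ has order $3$ and $q(\gamma)=\frac23$. Then $P=K+\bZ\gamma$ and $D(A)=\gamma^\perp\subset D(K)$.
\end{itemize}
In both cases $\det P=\frac13\det A$ and $K\cdot P\subset\bZ$, and the norms in $P\setminus K$ lie in $\frac23+2\bZ$. A lift of $x\in P$ spans with $\eta$ a sublattice of discriminant $3x^2$. The pair is \emph{admissible} if $P$ has no vector of norm $2$ or $\frac23$. This is the condition for a period to come from a smooth cubic \cite{Laz10,Loo}.

\begin{theorem}\label{t:known}
A smooth cubic fourfold is rational if
\begin{enumerate}
\item $P$ has a vector of norm $\frac{14}3$, $\frac{26}3$, $\frac{38}3$ or $14$, or
\item there are $p\in P$ of norm $\frac83$ and $x\in K$ with $p\cdot x$ odd.
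\end{enumerate}
\end{theorem}

\begin{proof}
In (1) the cubic lies in $\calC_{14}$, $\calC_{26}$, $\calC_{38}$ or $\calC_{42}$, all of whose members are rational \cite{RS1,RS2,KT}. In (2), one of $\pm p$ lifts to the class of a plane $\Pi$ \cite{Voi}. Since $x\cdot(\eta-\Pi)$ is odd, Hassett's criterion \cite{Has} applies.
\end{proof}

Put $\varepsilon(x)=\frac32x^2\bmod2$. This is a quadratic form on $P/2P=K/2K$, with bilinear form $3x\cdot y\bmod2$. We call $x\in P$ \emph{odd} if $\varepsilon(x)=1$, and a sublattice of $P$ \emph{doubly even} if it has no odd vector. For a cubic, $K/2K$ embeds in $\Lambda/2\Lambda$, a nondegenerate quadratic space of dimension $22$ and Witt index $10$. Hence:
\begin{equation}\label{e:ten}
\text{the image in $P/2P$ of a doubly even sublattice has dimension at most $10$.}
\end{equation}

Identify $P/K$ with a subgroup of $A_2^*/A_2$. For a sublattice $M\subset P$ of rank $t$, put
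\[
\widetilde M=\{(x,y)\in M(\tfrac12)\oplus A_2^*:\ x\bmod K=y\bmod A_2\}.
\]
This contains $A_2$, has rank $t+2$ and determinant $3\cdot2^{-t}\det M$, and is an even lattice if $M$ is doubly even. The inclusion $A_2\subset\widetilde P$ determines $(A,\eta)$, and $O(A,\eta)$ is the pointwise stabiliser of $A_2$ in $O(\widetilde P)$. The even positive definite lattices with rank between $2$ and $12$ and determinant at most $3$ are
\begin{equation}\label{e:list}
A_2,\quad E_6,\quad E_7,\quad E_8,\quad E_8\oplus A_1,\quad E_8\oplus A_2 .
\end{equation}

\subsection{Fourier--Mukai partners}\label{ss:fm}

\begin{proposition}\label{p:torelli}
If $Y\in\FM(X)$, then $T(Y)$ and $T(X)$ are Hodge isometric. The converse holds if $r\ge1$ and the $3$-part of $D(T)$ is generated by $r$ elements.
\end{proposition}

\begin{proof}
An equivalence is of Fourier--Mukai type \cite{LPZ}, so it induces a Hodge isometry of Mukai lattices \cite[Proposition 3.4]{Huy17}. Conversely, under the hypothesis $D(T)$ is generated by $r$ elements, and the complement of $T$ in the Mukai lattice is indefinite of rank $r+2$. By \cite[Theorem 1.14.4]{Nik}, a Hodge isometry $T(Y)\cong T(X)$ extends to the Mukai lattices. We may make it orientation preserving \cite[Lemma 2.3]{Huy17}. Every such isometry is induced by an equivalence, by the derived Torelli theorem of Guo and Zhang \cite[Theorem 1.1]{GZ}.
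\end{proof}

The hypothesis holds wherever we use the converse. We count by gluing, as in \cite{HLOY,FL2,BBM,MM}, but we glue $T$ to $A$ instead of $K$.

\begin{definition}
A \emph{marked partner} of $X$ is an isomorphism class of triples $(A,\eta,\psi)$, where $(A,\eta)$ is an admissible pair of rank $r+1$ and $\psi\colon D(A)\to D(T)$ is an anti-isometry.
\end{definition}

\begin{lemma}\label{l:count}
The cubics $Y$ with $T(Y)$ Hodge isometric to $T$ correspond bijectively to the orbits of the group of Hodge isometries of $T$ on marked partners. If a pair $(A,\eta)$ occurs, and $\Gamma$ is the image of $O(A,\eta)$ in $O(D(A))$, then it occurs in exactly $[O(D(A)):\Gamma]$ marked partners. The isometry $-1$ fixes all of them if $-1\in\Gamma$, and none otherwise.
\end{lemma}

\begin{proof}
Gluing $A$ to $T$ along $\psi$ gives a unimodular Hodge lattice of signature $(21,2)$ in which $\eta^\perp$ is even, hence isometric to $\Lambda$. By \cite{Voi,Laz10,Loo} it is the cohomology of a unique smooth cubic $Y$, equipped with a Hodge isometry $T(Y)\cong T$. All such data arise in this way. The remaining claims follow because the choices of $\psi$ form a torsor under $O(D(A))$.
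\end{proof}

By the Torelli theorem, the kernel of $O(A,\eta)\to O(D(A))$ is the symplectic automorphism group of $Y$.

\subsection{Automorphisms}\label{ss:aut}
Let $G$ and $X$ be as in Theorem~\ref{t:groups}. Let $\chi$ be the character of $G$ on $H^{3,1}$, let $G_s=\ker\chi$, and let $S=(H^{G_s})^\perp$. By the local Torelli theorem, the periods of the family fill an open subset of the period domain of the $\chi$-eigenspace of $\Lambda\otimes\bC$. Since $X$ is very general,
\begin{equation}\label{e:T}
\text{$T\otimes\bC$ is the sum of the eigenspaces in $\Lambda\otimes\bC$ of the Galois conjugates of $\chi$.}
\end{equation}
If the family has moduli, a Hodge isometry of $T$ is a scalar on the $\chi$-eigenspace, and so is induced by $\pm g$ with $g\in G$. In particular, for the ten types in Theorem~\ref{t:count} the Hodge isometries act on $D(T)$ through $\pm1$.

The pairs $(G_s,S)$ are classified in \cite[Theorem 1.2]{LZ}, and the determinants of these lattices are tabulated in \cite{HM}. We need only the following:
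\begin{equation}\label{e:S}
S\cong E_8(2)\ \text{ if }|G_s|=2;\qquad\rank S\ge12\ \text{ and }\ \det S<2^{11}\ \text{ if }|G_s|\ge3 .
\end{equation}

\section{Counting the partners}\label{s:count}

In this section we prove Theorem~\ref{t:count}. It follows from Proposition~\ref{p:torelli}, Lemma~\ref{l:count} and the five propositions below.

\subsection{Involutions}
We begin with a statement that covers the types $\phi_1$, $\phi_2$ and $\phi_3^1$, and that we will need again later.

\begin{proposition}\label{p:even}
Suppose that $P$ is doubly even and $d<2^{r+2}$. Then every pair of rank $r+1$ with discriminant form anti-isometric to $D(T)$ is doubly even and admissible. The possible pairs are determined by $K$, and are as follows.
\[
\begin{array}{c|c|c|c|c|c}
r&K(\frac12)&\widetilde P&\Gamma&|O(D(A))|&\text{marked partners}\\ \hline
0&0&A_2&1&2&2\\
4&A_2^2&E_6&S_3\wr S_2&144&2\\
5&A_5&E_7&S_6&1440&2\\
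6&E_6&E_8&W(E_6)&51840&1\\
7&E_6\oplus A_1&E_8\oplus A_1&W(E_6)\times\{\pm1\}&56\cdot51840&28\\
8&E_8&E_8\oplus A_2&W(E_8)/\{\pm1\}&696729600&2\\
8&E_6\oplus A_2&E_8\oplus A_2&W(E_6)\times O(A_2)&696729600&1120
\end{array}
\]
The isometry $-1$ exchanges the marked partners in the rows where there are two, and fixes those in the other rows.
\end{proposition}

\begin{proof}
The lattice $P$ is doubly even if and only if $K=L(2)$ with $L$ even. This says that the $2$-torsion of $D(A)$ has rank $r$ and that $q$ is integral on it, which is a condition on $D(T)$. A doubly even pair is admissible, because vectors of norm $2$ and $\frac23$ are odd.

By \eqref{e:ten} we have $r\le10$, and $\det\widetilde P=d/2^r<4$. So $\widetilde P$ is in the list \eqref{e:list}. The sublattice $A_2$ is unique up to isometries of $\widetilde P$, except that there are two choices in $E_8\oplus A_2$. Its pointwise stabiliser acts faithfully on $D(A)$ by \eqref{e:S}, unless $K=E_8(2)$, when the kernel is $\{\pm1\}$. This gives the first four columns.

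For $r=4,6,8$ the $2$-part of $D(A)$ is $L/2L$, with orthogonal group $O_4^+(2)$, $O_6^-(2)$, $O_8^+(2)$ of order $72$, $51840$, $348364800$. The $3$-part is $\bZ/3$ for $r=0,4,8$ and is trivial otherwise. For $r=5,7$ we have $D(A)=\langle g\rangle\oplus V$, where $g$ has order $4$ and $V$ is a quadratic space over $\bF_2$ of minus type and dimension $4$ or $6$. An isometry sends $g$ to $\pm g+x$, where $x$ is one of the $6$ or $28$ zeros of $q$ in $V$. All these images occur, because the Gauss sum determines the type of the orthogonal complement. Hence $|O(D(A))|$ is $12\cdot120$ or $56\cdot51840$.

Finally, $-1\notin\Gamma$ in the split cases, since $\Gamma$ fixes $\eta/3$, and for $r=4,5$, since $\Gamma$ has trivial centre. In the other rows, $-1$ is induced by the isometry equal to $1$ on $E_6$ and to $-1$ on its complement in $L$.
\end{proof}

\begin{proposition}\label{p:phi3}
A very general cubic of type $\phi_3$ has $960$ marked partners, all fixed by $-1$.
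\end{proposition}

\begin{proof}
Here $r=10$ and $D(T)=\langle\frac12\rangle\oplus\langle-\frac12\rangle\oplus D(E_8(2))$ by \cite{Mar}. For every marked partner, $K(\frac12)$ is therefore integral, and $\widetilde P$ is unimodular of rank $12$. Admissibility says that $\widetilde P$ has no vector of norm $1$, so $\widetilde P\cong D_{12}^+$. Its isometry group $W(D_{12})$ is transitive on the sublattices $A_2$, and $O(A,\eta)=W(D_9)$ has order $2^8\cdot9!$. Every nontrivial normal subgroup of $W(D_9)$ contains the even sign changes. These act nontrivially on $D(A)\cong K/2K$, so $\Gamma=W(D_9)$.

There are $136+120=2^8$ elements of $D(T)$ with $q=\frac12$. By the classification of $2$-elementary forms \cite{Nik}, each has orthogonal complement $\langle-\frac12\rangle\oplus D(E_8(2))$, whose isometry group is $O_8^+(2)$. The index of $\Gamma$ is thus $348364800/9!=960$.
\end{proof}

\subsection{Automorphisms of order 3}
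For these types $D(T)\cong(\bZ/3)^a$. A marked partner has $D(K)\cong(\bZ/3)^{a-1}$ in the split case and $D(K)\cong(\bZ/3)^{a+1}$ in the non-split case. Conversely, by Milgram's formula, every pair of rank $r+1$ with $D(A)\cong(\bZ/3)^a$ admits an anti-isometry $\psi$.

We use two results from \cite[Lemmas 6.3 and 6.4]{BBM} on even positive definite lattices of rank $12$ without roots. The only one with discriminant group $(\bZ/3)^6$ is the Coxeter--Todd lattice $K_{12}$, and $O(K_{12})$ surjects onto $O(D(K_{12}))=O_6^-(3)$. There is only one with discriminant group $(\bZ/3)^8$, called $K_{mystery}$ there. We also use the classical isomorphism $O(E_6^*(3))\cong O(D(E_6^*(3)))=O_5(3)$, and the order $|O_7(3)|=18341406720$.

\begin{proposition}\label{p:three}
Let $X$ be a smooth cubic fourfold with $D(T)\cong(\bZ/3)^a$.
\begin{enumerate}
\item If $(r,a)=(12,5)$ or $(18,4)$, there is exactly one marked partner.
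\item If $(r,a)=(6,6)$, the only pair with these invariants is $\bZ\eta\oplus E_6^*(3)$. It is admissible, and there are $252$ marked partners.
\item If $(r,a)=(8,7)$, there are $50544$ marked partners, all non-split with $K\cong E_8(3)$.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, the isometry $-1$ fixes no marked partner.
\end{proposition}

\begin{proof}
(1) It suffices to show that the pair is non-split, that $K$ is unique, and that $O(K)\to O(D(K))$ is onto. Indeed, by Witt's theorem all choices of $\gamma$ are then equivalent, and $\Gamma=O(\gamma^\perp)$. For $r=12$, a lattice of determinant $3^4$ has roots because $\mu_{12}3^{1/3}<4$. So $K=K_{12}$.

For $r=18$, glue $K$ to $E=A_2^3$ if $\det K=3^3$, and to $E=E_6^*(3)$ if $\det K=3^5$. The result is a Niemeier lattice. By Venkov's identity \cite[Chapter 18]{CS}, it has $24h$ roots $\alpha$ for some $h\ge0$, and $\sum_\alpha(\alpha\cdot x)^2=2hx^2$. The norms of the projections of the roots to $E^*$ therefore add up to $12h$. Since $K$ has no roots, each of these norms is at least $\frac23$. Thus $16h\le12h$, and $h=0$. So $K$ is the complement of $E_6^*(3)$ in the Leech lattice. This sublattice is Curtis's $\mathcal S$-lattice $2^{27}3^{36}$. It is unique up to isometries of the Leech lattice, and its pointwise stabiliser has order $486$ \cite{Cur}. Its setwise stabiliser is $2.(3^{1+4}{:}\mathrm{Sp}_4(3){:}2)$ \cite{Atlas}, of order $486\cdot|O_5(3)|$. This gives the surjectivity.

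(2) The pair is split, since $D(K)$ is generated by $6$ elements. Then $K^*(3)$ is even of rank $6$ and determinant $3$, so $K=E_6^*(3)$, which has minimal norm $4$. The group $\Gamma$ is the full stabiliser of $\eta/3$. Hence $\psi\mapsto\psi(\eta/3)$ identifies the marked partners with the elements of $D(T)$ with $q=-\frac43$. In $D(K)$ there are $90$ elements with $q=\frac43$ and $81$ with $q=0$. The number of marked partners is thus $90+2\cdot81=252$.

(3) Recall that $E_8$ has covering radius $1$, so every class in $E_8/3E_8$ contains a vector of norm at most $9$. In the split case, $K^*(3)$ has rank $8$ and discriminant group $(\bZ/3)^2$, which is hyperbolic by Milgram's formula. So $K^*(3)=\{x\in E_8:x\cdot y\in3\bZ\}$ for a nonzero isotropic class $y\in E_8/3E_8$, and we may take $y^2=6$. But then $y/3$ gives a root of $K$.

Therefore the pair is non-split and $K=E_8(3)$. There are $2160$ elements $\gamma\in D(K)\cong E_8/3E_8$ with $q=\frac23$. The $240$ classes of roots are not admissible, and the other $1920$ are. As $W(E_8)$ acts faithfully on $E_8/3E_8$, summing over the orbits of $\gamma$ gives $1920\,|O_7(3)|/|W(E_8)|=50544$ marked partners. If $-1\in\Gamma$, the reflection in $\gamma$ lifts to an involution in $W(E_8)$ with a $(-1)$-eigenspace of rank one. Then $\gamma$ is the class of a root, which we have excluded.
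\end{proof}

\begin{proposition}\label{p:mystery}
A very general cubic of type $\phi_3^6$ has $351$ partners with $K\cong K_{12}$ and $297297$ partners with $K\cong K_{mystery}$. The latter have no nontrivial automorphisms.
\end{proposition}

\begin{proof}
Here $(r,a)=(12,7)$. The split case gives $|O_7(3)|/|O_6^-(3)|=702$ marked partners, hence $351$ partners, as in \cite{BBM}.

For the non-split case we first describe $K_{mystery}$. Fix a root $\alpha\in A_2$ and put $\ell(x)=\alpha\cdot x\bmod3$. This is nonzero on every root of $A_2$. Let
\[
K=\Bigl\{x\in A_2^6:\sum_i\ell(x_i)=0\Bigr\},\qquad\text{so that}\qquad K^*=(A_2^*)^6+\bZ\nu,\quad\nu=\tfrac13(\alpha,\dots,\alpha).
\]
Then $K$ has no roots, $\det K=3^8$ and $3K^*\subset K$. So $K\cong K_{mystery}$.

Let $e$ generate $A_2^6/K\subset D(K)$. Then $e^\perp=(A_2^*)^6/K$ and $e^\perp/\langle e\rangle=\bF_3^6$, on which $q$ is $\frac23$ times the Hamming weight. Outside $e^\perp$, the form $q$ takes each of its three values once on every coset of $\langle e\rangle$. So the elements $\gamma\in D(K)$ with $q(\gamma)=\frac23$ are:
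\[
36\text{ in $e^\perp$ of weight }1,\qquad720\text{ in $e^\perp$ of weight }4,\qquad2\cdot3^6=1458\text{ outside }e^\perp .
\]
Vectors in $\pm\nu+(A_2^*)^6$ have norm at least $6\cdot\frac29$. Hence the vectors of norm $\frac23$ in $K^*$ are the $36$ minimal vectors of the six copies of $A_2^*$. They are distinct modulo $K$, since two of them that are congruent modulo $A_2^6$ differ by a root. They therefore fill the classes of weight $1$, and exactly $720+1458=2178$ choices of $\gamma$ are admissible.

An isometry of $K$ permutes these $36$ vectors, so it preserves $A_2^6$, and it preserves $\sum\ell(x_i)$ up to sign. Thus
\[
O(K)=\{\pm1\}\times(S_3\wr S_6),\qquad|O(K)|=67184640=|O_7(3)|/273,
\]
where $S_3\subset O(A_2)$ is the stabiliser of $\ell$. An element acting trivially on $e$ and on $\bF_3^6$ is a product of rotations of order $1$ or $3$. Unless it is trivial, it moves $\nu$ modulo $A_2^6$. So $O(K)$ acts faithfully on $D(K)$, and the stabiliser of $\gamma$ acts faithfully on $\gamma^\perp$. Summing over the orbits of $\gamma$, we get $2178\cdot273=594594$ marked partners.

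If $-1\in\Gamma$, then some element of $O(K)$ induces the reflection in $\gamma$. It preserves $\langle e\rangle$, so $\gamma\in e^\perp$. But $O(K)$ acts on $\bF_3^6$ by signed permutations, and the reflection in a vector of weight $4$ is not one. So $-1\notin\Gamma$, and there are $297297$ partners. An automorphism of one of them acts as $\pm1$ on $T$, hence on $D(A)$, and so is trivial.
\end{proof}

\begin{remark}\label{r:error}
A vector $v\in K$ of norm $6$ has divisibility $3$ in $\Lambda$ exactly when $v/3\equiv\pm\gamma$ modulo $K$. In \cite[Lemma 4.5]{BBM}, all the classes $v/3\in D(K)$ are instead required to lie in $\gamma^\perp$. This is sufficient for admissibility, but not necessary. Moreover, for $K_{mystery}$ these classes span the degenerate hyperplane $e^\perp$, which \cite[Proposition 6.6]{BBM} treats as nondegenerate. As an independent check, that computation would give a transitive action of $O_7(3)$ on $273$ points, whereas $\Omega_7(3)$ has no proper subgroup of index less than $351$ \cite{Atlas}. The lattice computations that we quote from \cite{BBM} are not affected.
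\end{remark}

\subsection{Automorphisms of order 5, 7 and 11}
These are symplectic. By \cite[Theorem 1.2]{LZ}, the very general cubic has $r=16,18,20$ and a symplectic automorphism group of order $10,21,660$, respectively. The group of Hodge isometries of $T$ has order $2,2,6$; in the last case $T=A_2(-11)$. Let $m=20,42,3960$ be the product of these two orders.

\begin{proposition}
In these three cases, $|\FM(X)|\ge(3^{r-1}-3^{r/2}-2^{r+1})/m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:prime}, $\det K$ is prime to $3$, so $A=\bZ\eta\oplus K$. There are at least $3^{r-1}-3^{r/2}$ nonzero isotropic classes in $K/3K$. For each, choose representatives $x,x'$ with $x^2\equiv6$ and $x'^2\equiv12\pmod{18}$. Form the non-split pair $A_x$ with primitive part $K_x=\{y\in K:x\cdot y\in3\bZ\}$ and $\gamma=x/3$. Then $D(A_x)=\langle x'/3\rangle\oplus D(K)$. We identify this with $D(A)$ by $x'/3\mapsto\eta/3$, and so obtain an anti-isometry to $D(T)$.

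The pair $A_x$ is admissible unless $x$ is congruent modulo $3K$ to a vector of norm $6$. As $K$ has no roots, such vectors are distinct modulo $2K$ up to sign, so there are at most $2^{r+1}$ of them. The marked partner determines $K=K_x+\bZ(x'-x)/3$ and the class of $x$. Hence two classes give the same marked partner only if they are related by an isometry of $K$ acting trivially on $D(K)$, that is, by a symplectic automorphism. Now apply Lemma~\ref{l:count}.
\end{proof}

\section{Birational partners by regluing}\label{s:reglue}

We now specialise two known birational constructions. The first is the Cremona transformation along a Veronese surface, attached to the pair $B_{20}$ of rank $2$ and determinant $20$. The second is Gale duality, attached to $B_{36}=\bZ\eta\oplus A_2(2)$. A very general cubic with either algebraic lattice has exactly one nontrivial partner, and is birational to it. This is proved in \cite{FL1} for $B_{20}$, and in \cite{BFM} and \cite[Theorems 3.1 and 7.2]{BBMGale} for $B_{36}$. Both loci are irreducible by \cite[Theorem 1.14.2]{Nik}.

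\begin{lemma}\label{l:special}
Let $B$ be $B_{20}$ or $B_{36}$. Suppose that $(B,\eta)$ embeds primitively in the algebraic lattices of smooth cubics $X$ and $Y$, with Hodge isometric orthogonal complements in $H^4$. Then $X$ and $Y$ are birational.
\end{lemma}

\begin{proof}
A small ball $\Delta$ in the period domain of $B^\perp$ parametrises deformations $X_t$ of $X$ and $Y_t$ of $Y$ with the same property. For very general $t$ both have algebraic lattice $B$. They are then partners by Proposition~\ref{p:torelli}, hence birational. By specialisation of birational types \cite{KT,NO}, the birational pairs of smooth cubics form a countable union of closed subvarieties in the space of all pairs. By Baire's theorem, the preimage of one of these subvarieties is all of $\Delta$.
\end{proof}

Given a primitive $B\subset A$ and $\sigma\in O(D(B))$, we \emph{reglue} by composing the gluing map between $B$ and $B^\perp\subset H$ with $\sigma$. The resulting Hodge lattice $H'$ still has transcendental lattice $T$. If its pair is admissible, it is a marked partner, and the corresponding cubic is birational to $X$ by Lemma~\ref{l:special}.

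Let $v_1,v_2\in K$ have norm $4$ and product $-2$. With $\eta$ they span a copy of $B_{36}$, which is primitive because $D(B_{36})$ is anisotropic. The $3$-part of $D(B_{36})$ has the orthogonal basis $\eta/3$, $\omega=(v_1-v_2)/3$, and $q=\frac43$ on both. For $B_{36}$ we always take $\sigma$ to exchange these two elements and to fix the $2$-part. If $\omega\in A^*$, then $\omega+t\in H$ for some $t\in T^*$, and so $\eta/3+t\in H'$. In other words:
\begin{equation}\label{e:gale}
\text{if $\omega\in A^*$, the reglued pair is split, and $\psi'(\eta/3)=\psi(\omega)$.}
\end{equation}

\begin{proposition}\label{p:bir}
Conjecture~\ref{conj} holds for $X$ in each of the following cases:
\begin{enumerate}
\item $P$ is doubly even and $d<2^{r+2}$;
\item $r=6$ and $D(T)\cong(\bZ/3)^6$;
\item $r=8$ and $D(T)\cong(\bZ/3)^7$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) and (2) every regluing is admissible, by Propositions~\ref{p:even} and~\ref{p:three}.

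(1) If $r\le6$, there is no nontrivial partner. If $r=8$, there is exactly one partner with a split pair. For any other partner, $A_2(2)$ is an orthogonal summand of $A$. By \eqref{e:gale}, regluing along it leads to the split partner.

Let $r=7$. Let $v$ generate $A_1(2)\subset K$, and put $g=v/4\in D(A)$. Then $\Gamma$ is the stabiliser of $\langle g\rangle$. So the marked partners correspond to the $28$ subgroups $\langle g+x\rangle$, where $x\in E_6/2E_6$ and $q(x)=0$. Choose $p\in P$ of norm $\frac83$ orthogonal to $v$. Then $z=p+v$ has norm $\frac{20}3$ and defines a primitive $B_{20}\subset A$. Reglue by the isometry of $D(B_{20})=\bZ/4\oplus\bZ/5$ equal to $-1$ on $\bZ/4$ and to $1$ on $\bZ/5$. This leaves $H$ unchanged at odd primes. It replaces $H\otimes\bZ_2$ by its image under the reflection $s_z(y)=y-\frac3{10}(y\cdot z)z$, since the reflection in $\eta$ preserves $H\otimes\bZ_2$. As $P$ is doubly even, $s_z$ preserves $A\otimes\bZ_2$, and so only the marking changes. In $D(A)$ we have $s_z(g)=g+z/2=-g+p/2$. The $27$ choices of $p$ therefore give all the other marked partners.

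(2) Marked partners correspond to the elements $t=\psi(\eta/3)\in D(T)$ with $q(t)=-\frac43$. Take two minimal vectors $v_1,v_2$ of $E_6^*(3)$ that are congruent modulo $E_6(3)$ and have product $-2$. Then $\omega\in K^*$. By Witt's theorem, the translates of $\omega$ under $O(K)$ give all elements of $D(K)$ with $q=\frac43$. By \eqref{e:gale}, orthogonal elements $t,t'$ thus give birational cubics. For arbitrary $t,t'$, the orthogonal complement of their span has dimension at least $4$ and radical of dimension at most $1$. So it contains an element with $q=-\frac43$, which connects the two.

(3) A partner has $K=E_8(3)$ and $\gamma=x/3$, where $x\in E_8$ has norm $2$ modulo $6$ and is not congruent to a root modulo $3E_8$. We may take $x^2=8$. Some root $\alpha$ in any $A_2\subset E_8$ has even product with $x$. Since $x\ne\pm2\alpha$, we may assume that $x\cdot\alpha\in\{0,2\}$. Then $x/3-\alpha$ has norm $\frac{26}3$ or $\frac{14}3$ in $P$. So all partners are rational by Theorem~\ref{t:known}.
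\end{proof}

\section{Rational partners}\label{s:rational}

The numbers $r$ and $d$, and the property that $P$ is doubly even, depend only on $T$. So Theorem~\ref{t:disc} follows from Proposition~\ref{p:bir}(1) and the next result, applied to each partner.

\begin{proposition}\label{p:rational}
If $P$ is not doubly even and $d<2^{r+2}$, then $X$ is rational.
\end{proposition}

We assume throughout this section that $X$ is a counterexample. Then $\det P<\frac43\,2^r$, and admissibility and Theorem~\ref{t:known} give:
\begin{equation}\label{e:forbid}
\text{no vector has norm $2$ or $14$, and odd vectors of $P\setminus K$ have norm at least $\tfrac{50}3$.}
\end{equation}
The small determinant forces $P$ to have many short vectors, and we will see that \eqref{e:forbid} does not allow this. Let $N_m$ be the number of vectors of norm $m$ in $P$.

\subsection{Three estimates}
The first estimate is the linear programming method of Cohn and Elkies \cite{CE}, with the test function that gives Levenshtein's bound in dimension $20$. Put
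\[
f(u)=(1-u)e^{-7.52u-0.88u^2},\qquad\Sigma(M,R)=\sum_{x\in M,\ x^2<R}f(x^2/R),
\]
and define $c_r$ by
{\small\[
\begin{array}{c|ccccccccccccc}
r&8&9&10&11&12&13&14&15&16&17&18&19&20\\ \hline
c_r&3.07&3.34&3.60&3.81&3.99&4.08&4.13&4.06&3.95&3.67&3.37&2.83&2.28
\end{array}
\]}

\begin{lemma}\label{l:poisson}
For $8\le r\le20$ and $R>0$,
\[
\Sigma(P,R)>\frac{\sqrt3}2\Bigl(\frac R8\Bigr)^{r/2}c_r,\qquad\Sigma(K,R)>\frac1{2\sqrt3}\Bigl(\frac R8\Bigr)^{r/2}c_r .
\]
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_1=14.4755\ldots$ and $\lambda_2,\lambda_3,\dots$ be the positive zeros of the Bessel function $J_{10}$. Put
\[
\Omega(t)=10!\Bigl(\frac2{\lambda t}\Bigr)^{10}J_{10}(\lambda t)=\prod_{n\ge1}\Bigl(1-\frac{\lambda^2t^2}{\lambda_n^2}\Bigr),\qquad F(t)=\frac{\Omega(t)^2}{1-t^2}.
\]
Then $F(t)\le0$ for $t\ge1$, and $F(t)=O(t^{-23})$. Rayleigh's sums $\sum\lambda_n^{-2}=\frac1{44}$ and $\sum\lambda_n^{-4}=\frac1{23232}$, together with $\log(1-s)\le-s-s^2/2$, give $F(t)\le f(t^2)$ for $0\le t<1$.

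Let $I_n=\int_{\bR^n}F(|x|/2)\,dx$ for $n\le22$. By \cite[Proposition 6.1]{CE}, the function $F(|x|)$ on $\bR^{20}$ has a nonnegative, compactly supported Fourier transform, and $I_{20}=10!\,(16\pi/\lambda^2)^{10}$. The Fourier transform of its restriction to $\bR^r$ is again nonnegative and compactly supported. Poisson summation therefore gives
\[
\Sigma(M,R)\ge(R/4)^{r/2}I_r/\sqrt{\det M}
\]
for every lattice $M$ of rank $r$. As $\det K\le9\det P$, it remains to prove that $I_r\ge c_r$.

For $n\le20$, the function $\Omega(|x|/2)$ on $\bR^n$ is, after rescaling, the Fourier transform of the probability density proportional to $(1-|\xi|^2)^{10-n/2}$ on the unit ball. Plancherel's formula gives
\[
V_n:=\int_{\bR^n}\Omega(|x|/2)^2dx=\Bigl(\frac{16\pi}{\lambda^2}\Bigr)^{n/2}\frac{(10!)^2\,\Gamma(21-n)}{\Gamma(21-\frac n2)\,\Gamma(11-\frac n2)^2}.
\]
The identity $F=\Omega^2+t^2F$ gives $I_n=V_n+\frac n{8\pi}I_{n+2}$. Since $I_{20}=V_{20}$, we have $I_{22}=0$. Hence
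\[
\int_0^\infty Ft^{18}dt=\int_0^\infty F\,t^{18}(1-t^3)\,dt=\int_0^\infty\Omega^2t^{18}\,\frac{1+t+t^2}{1+t}\,dt\ge\frac34\int_0^\infty\Omega^2(t^{18}+t^{19})\,dt .
\]
This reads $I_{19}\ge\frac34\bigl(V_{19}+\frac{\Gamma(10)}{2\sqrt\pi\,\Gamma(19/2)}V_{20}\bigr)>2.834$. The recursion, started at $I_{19}$ and $I_{20}$, gives the table.
\end{proof}

We will use the following upper bounds for $f$.
\[
\begin{array}{c|cccccccc}
u&\frac13&\frac25&\frac12&\frac35&\frac23&\frac34&\frac45&\frac56\\ \hline
f(u)<&0.0494&0.0258&0.0094&0.0032&0.0015&0.00055&0.00028&0.00018
\end{array}
\]

The second estimate is the usual nearest plane rounding, with a parity constraint.

\begin{lemma}\label{l:round}
Let $0=M_0\subset M_1\subset\dots\subset M_j\subset P$ with $M_i/M_{i-1}\cong\bZ$, and put $\beta_i=\det M_i/\det M_{i-1}$. If $M_{j-1}$ is doubly even and $M_j$ is not, then $M_j$ has an odd vector of norm at most
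\[
\beta=\beta_j+\frac14\sum_{i<j}\beta_i+\frac34\max_{i<j}\beta_i .
\]
\end{lemma}

\begin{proof}
Take a basis $e_1,\dots,e_j$ adapted to the flag. Its Gram--Schmidt vectors have norms $\beta_i$. The parity of $e_j+\sum_{i<j}x_ie_i$ is an affine function of the $x_i$ modulo $2$, and it is not identically zero. Choose $x_{j-1},\dots,x_1$ in turn so that each corresponding Gram--Schmidt coordinate has absolute value at most $\frac12$, with one exception. At the smallest index on which the parity depends, if there is one, choose $x_i$ in the class modulo $2$ that makes the vector odd. That coordinate can be made at most $1$ in absolute value.
\end{proof}

If the $M_i$ are primitive in $P$, or in $K$, then $j\le11$ by \eqref{e:ten}.

The third estimate concerns vectors of norm $8$. If two of them, $w\ne\pm w'$, are congruent modulo $2K$, then $(w\pm w')/2$ both have norm $4$. So if the classes of $K/2K$ contain $t_1,t_2,\dots$ pairs $\pm w$, then
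\begin{equation}\label{e:eight}
N_8=\sum_i2t_i,\qquad\sum_i\binom{t_i}2\le\binom{N_4/2}2 .
\end{equation}

\subsection{The case without vectors of norm 6 or 10}
In this case all odd vectors have norm at least $\frac{50}3$, and those in $K$ have norm at least $18$.

Call a step in a flag of primitive sublattices of $P$ \emph{greedy} if $M_i/M_{i-1}$ is generated by a shortest vector of $P/M_{i-1}$. If $M_{i-1}$ is doubly even, then \eqref{e:list} gives $\det\widetilde M_{i-1}\ge m_i$, where $(m_1,\dots,m_{11})=(3,4,4,4,3,2,1,2,3,4,4)$. A greedy step then satisfies
\begin{equation}\label{e:greedy}
\beta_i<2\mu_n(4/m_i)^{1/n},\qquad n=r-i+1 .
\end{equation}
We always stop a flag at the first $M_j$ that is not doubly even.

Suppose that $r\le12$, and take all steps greedy. By \eqref{e:greedy} we have $\beta_1<6$, so $\beta_1\le4$ because it is the norm of a vector. Unless $r=j=7$, the numbers $\beta_1,\dots,\beta_j$ are bounded by the corresponding terms of
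\[
4,\ 5.02,\ 4.75,\ 4.49,\ 4.15,\ 4,\ 4.62,\ 4,\ 3.04,\ 2.52,\ 2.31 .
\]
This gives $\beta<16.3$ for every $j\le11$. If $r=j=7$, then $\beta_7<8$ and $\beta_i<3.78$ for $i<7$, so $\beta<16.6$. Both bounds are less than $\frac{50}3$, which contradicts Lemma~\ref{l:round}. Hence $r\ge13$.

The vectors of norm $4$ have even products, so they form a rescaled root system $\Phi$. Its rank is at most $10$. Otherwise eleven independent elements of $\Phi$ would define a flag of primitive sublattices of $K$ with all $\beta_i\le4$, and $K$ would have an odd vector of norm at most $17$.

Next, $\Phi$ does not contain $D_8$. Otherwise start a flag with the saturations of $A_1\subset A_2\subset A_3\subset D_4\subset\dots\subset D_8$, and continue greedily. The $\beta_i$ are then bounded by
\[
4,\ 3,\ \tfrac83,\ 2,\ 2,\ 2,\ 2,\ 2,\ 5.41,\ 5.02,\ 4.75,
\]
and $\beta<16.4$. So either all Coxeter numbers of $\Phi$ are at most $12$, or $\Phi$ is the sum of $E_7$ and a system of rank at most $3$. In both cases $N_4\le138$.

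The vectors of norm $8$ also have even products, so they lie in at most $2^{10}$ classes by \eqref{e:ten}. Since $2t\le3+\binom t2$, we get $N_8\le3\cdot2^{10}+\binom{69}2=5418$ from \eqref{e:eight}. Therefore
\[
\Sigma(K,12)\le1+138f(\tfrac13)+5418f(\tfrac23)<16 .
\]
But Lemma~\ref{l:poisson} gives $\Sigma(K,12)>16.4$ for $r\ge13$. So this case does not occur.

\subsection{The case with a vector of norm 6 or 10}
Let $x$ be such a vector, and suppose that $p\in P$ has norm $\frac83$. If $p\cdot x$ is even, one of $p\pm x$ violates \eqref{e:forbid}. If it is odd, $X$ is rational by Theorem~\ref{t:known}. So $P$ has minimal norm at least $4$. Since $(2/\mu_n)^n\ge2$ for $n\le7$, it follows that $r\ge8$.

By \eqref{e:forbid}, vectors of norms $4$ and $10$ are never orthogonal, and neither are vectors of norms $6$ and $8$. We use this repeatedly.

\begin{lemma}\label{l:six}
We have $N_6\le38r$. If $P$ has a vector of norm $8$ or $\frac{20}3$, then $N_6\le120$.
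\end{lemma}

\begin{proof}
Let $a\ne\pm a'$ have norm $6$. If $a\cdot a'=1,4,5$, then $a+a'$, $2a-a'$, $a-a'$ has norm $14,14,2$, respectively. So $a\cdot a'\in\{0,\pm2,\pm3\}$.

Suppose that $\pm2$ does not occur. Then these vectors form a rescaled root system, whose Coxeter numbers are at most $38$. A vector of norm $8$ has products in $\{\pm1,\dots,\pm5\}$ with all of them, so in its presence the Coxeter numbers are at most $6$. A vector of norm $\frac{20}3$ has odd products with all of them by \eqref{e:forbid}, so in its presence all components are $A_1$.

Suppose instead that $a_1\cdot a_2=-2$, so that $a_1+a_2$ has norm $8$. Every $a\ne\pm a_1,\pm a_2$ has a type $(s,t)=(a\cdot a_1,a\cdot a_2)$ with $s+t\ne0$. This leaves ten types up to sign. The difference of two vectors of the same type is orthogonal to $a_1$ and to $a_1+a_2$, so its norm is neither $8$ nor $6$. Thus their product is at most $0$. The projection of $a$ to the span of $a_1,a_2$ has norm $\tau=(6s^2+4st+6t^2)/32$. Summing $k$ vectors of one type gives $k^2\tau\le6k$. So $k\le8$ for the types $(2,0)$ and $(0,2)$, and $k\le3$ for the others. Hence $N_6\le2(2+16+24)=84$.
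\end{proof}

\begin{lemma}\label{l:four}
If the vectors of norm $4$ have even products, then $N_4\le26$. In general $N_4\le4r+40$, and $N_4\le68$ if there is a vector of norm $8$.
\end{lemma}

\begin{proof}
Suppose first that the products are even, so that these vectors form a rescaled root system. Let $u$ have norm $10$, and use it to define the positive elements $v$. Then $u\cdot v\in\{1,2,4\}$. Indeed, the value $3$ gives $(u-2v)^2=14$, the value $5$ gives a vector $u-v$ of norm $4$ with odd product with $v$, and the value $6$ gives a root. Adjacent simple roots thus have equal values, and all components are $A_1$ or $A_2$. Orthogonal $v,v'$ of value $1$ would give $(u-v-v')^2=14$, so the value $1$ occurs in at most one component. The projection of $u$ to any other component has norm at least half the size of that component. So $N_4\le6+20$.

If there is no vector of norm $10$, let $a$ have norm $6$. The same exclusions give $a\cdot v=\pm1$ for all $v$ of norm $4$. Let $v\ne v'$ both have value $1$. If $v\cdot v'=0$, then $(a+v-v')^2=14$. If $v\cdot v'=\pm2$, then $v\mp v'$ has norm $4$ and even value. So $N_4\le2$.

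Now suppose that $v_1,v_2$ have norm $4$ and product $1$. Put $u=v_1+v_2$ and $a=v_1-v_2$, of norms $10$ and $6$. A vector $y\ne\pm v_1,\pm v_2$ of norm $4$ satisfies $|y\cdot v_i|\le2$, $y\cdot u\ne0,\pm3$ and $y\cdot a\ne\pm2$. Up to sign, its type $(y\cdot v_1,y\cdot v_2)$ is therefore one of
\begin{equation}\label{e:types}
(1,0),\quad(0,1),\quad(2,2),\quad(2,-1),\quad(-1,2),\quad(1,1).
\end{equation}
The difference of two vectors of the same type is orthogonal to $u$, $a$ and $v_1$, so its norm is not $4$, $8$, $10$ or $14$. Their product is thus $1$ or $-2$.

Each of the first two types contains at most one vector. For instance, the sum of two vectors of type $(1,0)$ would have norm $10$ and be orthogonal to $v_2$, or have norm $4$ and type $(2,0)$. For each of the next three types, the projection to the span of $v_1,v_2$ has norm $\frac85$. Summing $k$ such vectors gives $\frac85k^2\le4k+k(k-1)$, so $k\le5$.

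Let $c$ be the largest size of a set of vectors of norm $4$ with all products $1$. Such a set is linearly independent, so $c\le r$. A vector of norm $8$ has distinct products with its members, all in $\{0,\pm2,\pm3,\pm4\}$. In its presence $c\le7$.

We claim that the type $(1,1)$ contains at most $2c+1$ vectors. If all their products are $1$, there are at most $c-2$. Otherwise two of them add up to a vector $g$ of norm $4$ and type $(2,2)$. For $y$ of type $(1,1)$, the list \eqref{e:types} applied to $y,v_1$ gives $g\cdot y\in\{2,-1\}$. If $g\cdot y=-1$, then $y+g-v_1$ has norm $4$ and type $(-1,2)$, so there are at most $5$ such $y$. The $y$ with $g\cdot y=2$ come in pairs $\{y,g-y\}$, and two of them have product $-2$ only if they form such a pair. So there are at most $2(c-2)$ of these. This proves the claim, and $N_4\le2(2+2+15+2c+1)=4c+40$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p:rational}]
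Suppose that $N_{20/3}=N_8=0$. Then
\[
\Sigma(P,10)\le1+(4r+40)f(\tfrac25)+38rf(\tfrac35)<2.04+0.225r .
\]
Lemma~\ref{l:poisson} gives $\Sigma(P,10)>6.4$ for $r=8$ and $\Sigma(P,10)>7.8$ for $9\le r\le20$, a contradiction.

Suppose that $N_{20/3}=0$ and $N_8>0$. Then $\Sigma(P,8)\le1+68f(\frac12)+120f(\frac34)<1.71$, whereas Lemma~\ref{l:poisson} gives $\Sigma(P,8)>1.97$.

Finally, suppose that $N_{20/3}>0$. By \eqref{e:forbid}, a vector of norm $\frac{20}3$ has even products with the vectors of norms $4$ and $8$, and odd products with those of norm $6$. So no vector of norm $6$ is a difference of two vectors of norm $4$. Hence $N_4\le26$ and $N_6\le120$. Let $Z\subset P/2P$ be the span of the vectors of norm $\frac{20}3$. They are distinct modulo $2P$ up to sign, because $P$ has minimal norm at least $4$. If $\dim Z\le10$, then
\[
\Sigma(P,8)\le1+26f(\tfrac12)+120f(\tfrac34)+2^{11}f(\tfrac56)<1.68,
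\]
which is again too small. If $\dim Z\ge11$, then $r\ge11$. The vectors of norm $8$ lie in $Z^\perp\subset\Lambda/2\Lambda$, which has dimension at most $11$. Since $t\le1+\binom t2$, we get $N_8\le2(2^{11}+78)=4252$ from \eqref{e:eight}. Therefore
\[
\Sigma(K,10)\le1+26f(\tfrac25)+120f(\tfrac35)+4252f(\tfrac45)<3.25,
\]
whereas Lemma~\ref{l:poisson} gives $\Sigma(K,10)>3.7$. This is the final contradiction.
\end{proof}

\section{Cubic fourfolds with an arbitrary automorphism group}\label{s:groups}

In this section we prove Theorem~\ref{t:groups}. By Theorem~\ref{t:disc} and Proposition~\ref{p:bir}, it suffices to show the following.

\begin{proposition}
Let $G$ and $X$ be as in Theorem~\ref{t:groups}. Then either $d<2^{r+2}$, or $D(T)\cong(\bZ/3)^a$ with $(r,a)=(6,6)$ or $(8,7)$.
\end{proposition}

\begin{proof}
An automorphism of order prime to $6$ lifts to a linear map of the same order fixing the equation of $X$. By smoothness, its eigenvalues, counted with multiplicity, are permuted by $\zeta\mapsto\zeta^{-2}$. So it has determinant $1$ and is symplectic. Hence the order $n$ of the cyclic group $G/G_s$ has no prime factor other than $2$ and $3$.

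Put $N=H^{G_s}$, so that $|\det N|=\det S$. If $n=1$, then $r=\rank S$, and $d\le3\det S\le3\cdot2^r$ by \eqref{e:S}.

Let $n>1$. By \eqref{e:T}, we obtain $T$ from $N$ by passing successively to the coinvariant lattices of the subgroups of order $3$ and $2$ of $G/G_s$, when they exist. The total rank lost is $r+1-\rank S$. Lemma~\ref{l:prime} gives
\[
d\le\det S\cdot2^{r+1-\rank S}\,(3/2)^b,
\]
where $3b\le\rank N$, and $b=0$ if $3\nmid n$. If $|G_s|\ge3$, then \eqref{e:S} gives $\rank N\le11$ and $d\le\frac{27}8\,2^r$. If $|G_s|\le2$ and $3\nmid n$, then $\det S=2^{\rank S}$ and $d\le2^{r+1}$.

There remains the case where $|G_s|\le2$ and $3\mid n$. Then $G$ is abelian and contains a non-symplectic element $g$ of order $3$. Put $s=\rank H^g$ and write $D(H_g)\cong(\bZ/3)^{a_0}$. For the types $\phi_3^1,\phi_3^2,\phi_3^5,\phi_3^7$ we have
\[
(s,a_0)=(1,1),\quad(13,5),\quad(7,6),\quad(9,7).
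\]
By \eqref{e:T}, we obtain $T$ from $H_g$ by passing at most twice to an eigenlattice of an involution. By Lemma~\ref{l:prime}, each step multiplies the $2$-part of the determinant by at most $2$ for each unit of rank lost. It replaces the $3$-adic completion by an orthogonal summand. So the $3$-part of $D(T)$ is a summand $(\bZ/3)^a$ of $D(H_g)$, and
\[
d\le3^a\,2^{r+1-s}.
\]
Moreover $2a\le\rank T$, since $g$ acts trivially on this summand and fixes no nonzero vector of $T$. We conclude that $d<2^{r+2}$, unless $(s,a)=(7,6)$ or $(9,7)$. In these two cases it suffices to show that $T=H_g$.

If $(s,a)=(9,7)$, then $\rank T\ge14=\rank H_g$, as required. Let $(s,a)=(7,6)$, and suppose that $T\ne H_g$. Then $G$ contains an involution $\iota$. It acts as $\pm1$ on $T$, and hence on $D(H_g)\cong D(H^g)$. By Proposition~\ref{p:three}(2), $H^g=\bZ\eta\oplus E_6^*(3)$. Since $\iota$ fixes $\eta/3$, the sign is $+1$. Thus $\iota$ is symplectic. It also acts trivially on $H^g$, because $O(E_6^*(3))$ acts faithfully on the discriminant group. Its coinvariant lattice $E_8(2)$ therefore lies in $H_g$ and is orthogonal to $T$. This gives $\rank T\le8$, contradicting $\rank T\ge2a=12$.
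\end{proof}

\end{document}
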